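\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bz}{\bm{z}}
\newcommand{\by}{\bm{y}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\textsf{Near-Linear-Cost Posterior Sampling for\\ Gaussian Random Fields with Non-Gaussian Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hierarchical covariance functions reduce the cost of conditioning a Gaussian random field on $n$ observations to $O(n)$, provided that the observations are Gaussian too. We show that binary and count data cost only polylogarithmically more. We construct a Markov chain whose step consists of two Gaussian simulations and which tracks, to any prescribed accuracy, a posterior-reversible chain with logarithmic relaxation time. For logistic, Poisson, and negative binomial likelihoods, this holds for every covariance function with bounded variances, every configuration of sites, and every data set. No condition number enters. The construction rests on representing a convex log-likelihood, on a random window, by a Poisson process of Gaussian observations at all scales. For the covariance functions of Chen and Stein with fixed rank and for data from the model, a posterior draw then costs $n$ times a polylogarithmic factor, burn-in included. For a general covariance function and data from the model, burn-in takes $n^{o(1)}$ Gaussian simulations, and $O(\log^2 n)$ if the field is bounded.
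\end{abstract}

\section*{Keywords}
Spatial generalized linear model; Data augmentation; Mixing time; Kriging; Hierarchical matrix

\section{Introduction}
A Gaussian random field (GRF) is often observed only through counts or binary outcomes \citep{Diggle1998}. Let $Z$ be a zero-mean GRF, let $\bz=[Z(\bm{x}_1),\ldots,Z(\bm{x}_n)]^T$ hold its values at $n$ sites, and let $K$ be the covariance matrix of $\bz$. We assume that $K$ is positive definite and that $K_{ii}\le\sigma^2$ for all $i$. Given $\bz$, the responses $y_1,\ldots,y_n$ are independent, with negative log-likelihoods $\ell_i(z_i)$ that are convex in $z_i$. A mean function can be absorbed into the $\ell_i$. The posterior density is
\begin{equation}\label{eqn:post}
\pi(\bz)\propto e^{-U(\bz)},\qquad U(\bz)=\frac12\bz^TK^{-1}\bz+\sum_{i=1}^n\ell_i(z_i).
\end{equation}
The same density underlies Gaussian process classification and Bayesian generalized linear models. Three computations concern us.

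\begin{description}
\item[Gaussian draw] This is our unit of cost. It means either a simulation from $\mathcal{N}(\bm{0},K)$, or a simulation of $\bz\sim\mathcal{N}(\bm{\mu},\tau K)$ conditioned on observing $\bz+\bm{e}=\bm{w}$, where $\tau>0$ and the noise $\bm{e}\sim\mathcal{N}(\bm{0},D)$ has diagonal covariance. The latter is
\begin{equation}\label{eqn:draw}
\bz_0+\tau K(\tau K+D)^{-1}(\bm{w}-\bz_0-\bm{e}_0),
\qquad \bz_0\sim\mathcal{N}(\bm{\mu},\tau K),\quad \bm{e}_0\sim\mathcal{N}(\bm{0},D).
\end{equation}
\item[Sampling] The task is to produce a vector whose law is within total variation distance $\epsilon$ of $\pi$.
\item[Kriging] Given $\bz$, the value of $Z$ at a new site is normal, with the usual kriging mean and variance. Prediction from non-Gaussian data therefore reduces to sampling from $\pi$.
\end{description}

\citet{Chen2017} constructed valid covariance functions $k_{\rm h}$, with a rank parameter $r$, for which a Gaussian draw costs $O(nr^2)$. Once the $\ell_i$ are not quadratic, however, fast linear algebra only makes each step of an iterative method cheap. The cost of inference is then decided by the number of steps. We ask whether that number can be made essentially independent of $n$.

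\subsection{Existing Approaches}
Large spatial data sets with non-Gaussian responses are commonly handled by Laplace approximations \citep{Rue2009,Zilber2021}. These are fast, but their error is set by the problem and cannot be prescribed by the user.

Data augmentation alternates latent variables at the sites with a Gaussian draw \citep{Albert1993,Fruhwirth2006,Polson2013}, so it combines naturally with fast covariance functions. The best general mixing bounds for the probit and logistic versions are proportional to the largest eigenvalue of $K$, up to logarithms \citep{LeeZhang2024,Ascolani2026}. That eigenvalue is of order $n$ when a fixed domain is sampled densely. The slowdown is real. With imbalanced responses these chains need polynomially many steps \citep{Johndrow2019}, and in the probit case as many as order $n/\log n$ \citep{Ascolani2026}.

Much better bounds are known under assumptions on the design. \citet{LeeSongVempala2018} obtain polylogarithmic iteration counts for smooth, well-conditioned targets with incoherent designs. \citet{Chak2025} treat Gaussian random designs by building on the analysis of coordinate Gibbs sampling in \citet{Ascolani2024}.

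One may also regard $\pi$ as a generic log-concave density. Recent high-accuracy samplers use a number of gradient evaluations that grows like $n^{1/5}$, times a power of the condition number \citep{ChenChewiLuZhang2026}. At constant condition number and accuracy, $C_\gamma n^{\gamma}$ evaluations suffice for every $\gamma>0$ if computation between evaluations is unrestricted \citep{OpenAI2026}, whereas polylogarithmically many do not \citep{Zhou2026}. A polylogarithmic bound must therefore exploit the structure of~\eqref{eqn:post}.

\subsection{Proposed Approach}
We give an explicit sampler that accesses $K$ only through Gaussian draws. For logistic, Poisson, and negative binomial likelihoods it has the following properties.
\begin{enumerate}
\item For every $K$ and every data set, the relaxation time is $O((1+\sigma^2)\log(n/\epsilon))$, and $O((1+\sigma^2)\log^2(n/\epsilon))$ Gaussian draws turn a warm start into a sample (Theorem~\ref{thm:gap}; an extra $\log(2+\sigma)$ inside the logarithmic factors is suppressed). The spectrum of $K$, the size of the counts, and the imbalance of the responses play no role.
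\item For every $K$ and for data from the model, $n^{o(1)}$ Gaussian draws give a sample from scratch. For a bounded field, $O(\log^2n)$ suffice (Theorem~\ref{thm:cold} and Corollary~\ref{cor:cold}).
\item For the covariance function $k_{\rm h}$ and for data from the model, a sample from scratch costs $n$ times a polynomial in $r$, $\sigma$, and logarithmic factors (Theorem~\ref{thm:tree}).
\end{enumerate}
The first and third properties also hold for the probit likelihood, with one more logarithmic factor. To our knowledge, the first is the only polylogarithmic bound for~\eqref{eqn:post} that is free of assumptions on the design and on the conditioning.

Two ideas are combined. First, on any interval, a log-concave likelihood is almost exactly a mixture of Gaussian likelihoods, and the mixing variable can be chosen to carry only logarithmically more information than the real datum. Second, perturbing the current state by a small multiple of a prior simulation confines all $n$ coordinates to intervals on which the curvature of $\ell_i$ is nearly constant. Because the perturbation has the correlation of the prior, this confinement barely slows the chain.

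Throughout, $C$ denotes an absolute constant, $0<\epsilon\le1/2$, and $\varphi_t$ is the $\mathcal{N}(0,t)$ density. Arithmetic is exact. Evaluating $\ell_i$, $\ell_i'$, or $\ell_i''$, and generating a standard scalar random variable, each cost $O(1)$.

\section{Likelihood as a Poisson Process of Gaussian Observations}
Consider a single site. Let $J=[x_-,x_+]$ be an interval, called the \emph{window}, with length $\delta>0$ and midpoint $\bar x$. Let $\ell\in C^2(J)$ satisfy $0\le a\le\ell''\le b$ with $b>0$, and fix an accuracy parameter $L\ge1$. Extend $\ell''$ from $[x_-,x_+)$ to a $\delta$-periodic function $\rho$ on $\real$, and set
\[
\bar\rho=\frac{\ell'(x_+)-\ell'(x_-)}{\delta},\qquad
\gamma=\frac{\ell(x_+)-\ell(x_-)}{\delta},\qquad
t_-=e^{-L}\delta^2,\qquad t_+=L\delta^2 .
\]
Given $z\in\real$, let $\Pi$ be a Poisson process of pairs $(m,t)\in\real\times[t_-,t_+]$ with intensity
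\begin{equation}\label{eqn:intensity}
\lambda_z(m,t)=\tfrac12\rho(m)\,\varphi_t(m-z).
\end{equation}
A pair $(m,t)$ will act as an observation $m$ of $z$ with noise variance $t$. Denote by $H(z)$ the total mass of $\lambda_z$ and by $f(\Pi\mid z)$ the density of $\Pi$. Define
\begin{equation}\label{eqn:surrogate}
q(z)=\tfrac12(1+e^{-L})\bar\rho\,(z-\bar x)^2+\gamma(z-\bar x)
\qquad\text{and}\qquad
\widetilde\ell(z)=q(z)-H(z).
\end{equation}

The process is simulated by thinning. Draw a Poisson number of candidates with mean $b(t_+-t_-)/2$. For each, draw $t$ uniformly from $[t_-,t_+]$ and $m\sim\mathcal{N}(z,t)$, and keep the pair with probability $\rho(m)/b$. The expected cost is $O(1+b\delta^2L)$. The function $H$ is never evaluated.

The following theorem, like all later ones, is proved in the appendix.

\begin{theorem}\label{thm:rep}
The construction~\eqref{eqn:intensity}--\eqref{eqn:surrogate} has these properties.
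\begin{enumerate}
\item[(i)] As a function of $z\in\real$,
$\;e^{-\widetilde\ell(z)}f(\Pi\mid z)\propto e^{-q(z)}\prod_{(m,t)\in\Pi}\varphi_t(m-z)$.
\item[(ii)] The oscillation of $\ell-\widetilde\ell$ on $J$ is at most $3e^{-L}b\delta^2$. Moreover, $a\le\widetilde\ell''\le2b$ on all of $\real$.
\item[(iii)] The Fisher information of $\Pi$ about $z$ is at most $bL$, and
$\KL(f(\cdot\mid z)\,\|\,f(\cdot\mid z'))\le bL(z-z')^2/2$.
\end{enumerate}
\end{theorem}

By (i) and (ii), conditioning on $\Pi$ makes the likelihood Gaussian on the window, up to an error exponentially small in $L$. By (iii), the information spent to achieve this is only linear in $L$. Observations of very small variance do occur, but so rarely that each dyadic range of $t$ contributes the same amount $O(b)$.

\section{Markov Chain with Logarithmic Relaxation Time}\label{sec:chain}
We assume in this section that the $\ell_i$ are convex, three times continuously differentiable, and satisfy
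\begin{equation}\label{eqn:sc}
|\ell_i'''(x)|\le\alpha\Big(\ell_i''(x)+\frac{1}{n\sigma^2}\Big)\quad\text{for all }x\in\real.
\end{equation}
This is the generalized self-concordance of \citet{Bach2010} with a small slack. It holds with $\alpha=1$ for the logistic, Poisson, and negative binomial likelihoods, whatever the data (Section~\ref{sec:families}). Replacing $\bz$ by $\alpha\bz$ and $\sigma$ by $\alpha\sigma$ reduces the general case to $\alpha=1$, for which Algorithm~\ref{algo:step} is written.

\begin{algorithm}[ht]
\caption{One step $\bz\mapsto\bz'$, with $\Lambda=8L$}
\label{algo:step}
\begin{algorithmic}[1]
\State Draw $\bm{c}\sim\mathcal{N}(\bz,K/(\Lambda\sigma^2))$
\For{$i=1,\ldots,n$}
\State $b_i\gets e\cdot\big(\ell_i''(c_i)+1/(n\sigma^2)\big)$ \Comment{bounds $\ell_i''$ on $[c_i-1,c_i+1]$}
\State Draw $u_i\sim\mathcal{N}(z_i,1/(\Lambda b_i))$
\State $J_i\gets[c_i-1,c_i+1]\cap[u_i-b_i^{-1/2},u_i+b_i^{-1/2}]$
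\State Form $q_i$ and draw $\Pi_i$ given $z_i$, applying~\eqref{eqn:intensity}--\eqref{eqn:surrogate} to $\ell_i$, $J_i$, $b_i$
\Statex \Comment{if $J_i$ has no interior, set $q_i=\widetilde\ell_i=0$ and $\Pi_i=\emptyset$}
\EndFor
\State Draw $\bz'$ from the Gaussian density $\mathcal{G}_v$ in~\eqref{eqn:G}, where $v=(\bm{c},\bm{u},\Pi_1,\ldots,\Pi_n)$
\end{algorithmic}
\end{algorithm}

The last line uses
\begin{multline}\label{eqn:G}
\mathcal{G}_v(\bz)\propto
\exp\Big(-\frac12\bz^TK^{-1}\bz-\frac{\Lambda\sigma^2}{2}(\bz-\bm{c})^TK^{-1}(\bz-\bm{c})\Big)\\
\times\prod_{i=1}^n\Big[\exp\Big(-\frac{\Lambda b_i}{2}(z_i-u_i)^2-q_i(z_i)\Big)\prod_{(m,t)\in\Pi_i}\varphi_t(m-z_i)\Big].
\end{multline}
The first factor is a normal density with covariance $\tau K$, where $\tau=1/(1+\Lambda\sigma^2)$. The second amounts to one noisy observation per site. Hence~\eqref{eqn:draw} applies, and a step consists of two Gaussian draws. Since $b_i|J_i|^2\le4$, the remaining work is $O(nL)$ in expectation, however large the counts are.

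Let $\widetilde P$ be the transition kernel of Algorithm~\ref{algo:step}. Let $P$ be the kernel obtained when the last line draws from the exact conditional law of $\bz$ given $v$, under $\bz\sim\pi$.

\begin{theorem}\label{thm:gap}
Assume~\eqref{eqn:sc}. For every $L\ge1$, the kernel $P$ is positive semi-definite and reversible with respect to $\pi$. Its spectral gap is at least $1/T$, where
\[
T=55(1+\alpha^2\sigma^2)L,
\qquad\text{and}\qquad
\int\TV\big(P(\bz,\cdot),\widetilde P(\bz,\cdot)\big)\,\pi(\bz)\,d\bz\le40ne^{-L}.
\]
Consequently, suppose that the initial law satisfies $\nu\le M\pi$, and take $L=C\log(nM(2+\alpha\sigma)/\epsilon)$. Then $N=\lceil T\log(M/\epsilon)\rceil$ steps of Algorithm~\ref{algo:step} give $\TV(\nu\widetilde P^N,\pi)\le\epsilon$.
\end{theorem}

The theorem also governs Monte Carlo averages. Started from $\pi$, a run of $N$ steps can be coupled to a run of $P$ with failure probability at most $40Nne^{-L}$. Along the latter, the average of any $g\in L^2(\pi)$ has variance at most $2T\Var_\pi(g)/N$. Thus one effective sample costs logarithmically many Gaussian draws. What remains is to find a starting point.

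\section{Burn-In for a General Covariance Function}
Suppose that most of the posterior lies in the cube $\|\bz\|_\infty\le R$. We may then fix the windows once and for all, as $J_i=[-R-\sigma,R+\sigma]$, with constants $b_i>0$ that bound $\ell_i''$ on $J_i$. Remove $\bm{c}$ from Algorithm~\ref{algo:step} and from~\eqref{eqn:G}, and call the result the \emph{fixed-window chain}. By Theorem~\ref{thm:rep}(i), it is an exact Gibbs sampler for the density $\widetilde\pi$ obtained from~\eqref{eqn:post} by replacing $\ell_i$ with $\widetilde\ell_i$. Its analysis needs no third derivative.

\begin{theorem}\label{thm:cold}
Let the $\ell_i$ be convex and twice continuously differentiable, with $0\le a_i\le\ell_i''\le b_i$ on $[-R-\sigma,R+\sigma]$. Let $\kappa\ge1$ satisfy $\diag(b_i)\preceq\kappa\,(K^{-1}+\diag(a_i))$. Put $G=\max_i(b_i+|\ell_i'(0)|)$ and $L=C\log(n(2+\sigma+R+G)/\epsilon)$. Start the fixed-window chain from $\mathcal{N}(\bm{0},K)$. After $O(\kappa L^2)$ steps, its law is within total variation distance
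\[
7\,\pi(\|\bz\|_\infty>R)+\epsilon
\]
of $\pi$. A step takes one Gaussian draw and $O(n+L(R+\sigma)^2\sum_ib_i)$ further expected work.
\end{theorem}

One may always take $\kappa=\max_ib_i/a_i$, which does not involve $K$. If $\ell_i''>0$ and $|\ell_i'''|\le\ell_i''$, this gives $\kappa\le e^{2(R+\sigma)}$. Moreover, when the data come from the model, a posterior draw has the prior as its marginal law. The expectation of $\pi(\|\bz\|_\infty>R)$ is then the prior probability of the same event, which is at most $2ne^{-R^2/(2\sigma^2)}$. These observations prove the following.

\begin{corollary}\label{cor:cold}
Let the likelihood be logistic, Poisson, or negative binomial, and let the data come from the model. For every $K$, the choice $R=\sigma\sqrt{2\log(2n/\epsilon)}$ gives expected total variation error at most $8\epsilon$ after
\[
\exp\big(O(\sigma\sqrt{\log(n/\epsilon)}\,)\big)\cdot O(L^2)
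\]
Gaussian draws. If $Z$ is almost surely bounded on the domain, as is a Mat\'ern field on a bounded domain, then $R$ can be chosen independently of the sites. The number of Gaussian draws is then $O(L^2)$, with a constant that depends only on $\epsilon$ and the law of $Z$.
\end{corollary}

For fixed $\sigma$ and $\epsilon$ and polynomially bounded counts and exposures, these two bounds are $n^{o(1)}$ and $O(\log^2n)$.

\section{Burn-In for a Recursively Low-Rank Covariance Function}\label{sec:tree}
Hierarchical structure removes the exponential factor in Corollary~\ref{cor:cold}. Let $K=K_{\rm h}$ be the covariance matrix of \citet{Chen2017}. As in their cost analysis, the partitioning tree is a perfect binary tree with $r$ sites per leaf and $r$ landmark points per nonleaf node. We continue the tree inside each leaf by balanced splits, down to single sites.

For a node $p$ with index set $I_p$, write $A_0=K(I_p,I_p)$. The block of $A_0$ that couples the two children of $p$ has rank at most $r$. For $s\in[0,1]$, let $A_s$ be $A_0$ with this block and its transpose multiplied by $1-s$. Under $A_1$ the children are independent, so a posterior sample for each child gives a posterior sample for $A_1$. Algorithm~\ref{algo:tree} then restores the coupling gradually. With $\chi$ an upper bound on the condition number of $K$, it uses the schedule
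\[
k_*=\lceil\log_2\chi\rceil,\qquad s_k=2^{-k}\ \text{ for }0\le k\le k_*,\qquad s_{k_*+1}=0.
\]

\begin{algorithm}[ht]
\caption{Sampling $\pi$ for $K=K_{\rm h}$, by calling \textsc{Upward}(\texttt{root})}
\label{algo:tree}
\begin{algorithmic}[1]
\Function{Upward}{$p$}
\If{$I_p=\{i\}$}
\State \Return a draw from the density proportional to $\exp(-z^2/(2K_{ii})-\ell_i(z))$
\EndIf
\State $\bz\gets$ concatenation of \Call{Upward}{$j$} over the two children $j$ of $p$
\For{$k=0,\ldots,k_*$}
\State Update $\bz$ by $N$ steps of Algorithm~\ref{algo:step}, with covariance $A_{s_{k+1}}$ and the data in $I_p$
\EndFor
\State \Return $\bz$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tree}
Let $K=K_{\rm h}$ and let the data $\by$ come from the model. Suppose that the $\ell_i$ are convex and satisfy~\eqref{eqn:sc} for every value of $\by$. Put $\lambda=\log(n\chi(2+\alpha\sigma)/\epsilon)$. There are choices $L=O(r\lambda)$ and $N=O((1+\alpha^2\sigma^2)r^2\lambda^2)$, independent of $\by$, for which the output of Algorithm~\ref{algo:tree} satisfies
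\[
\E_{\by}\TV\big(\text{\rm law of the output given }\by,\ \pi\big)\le\epsilon .
\]
The expected arithmetic cost is
\[
O\big((1+\alpha^2\sigma^2)\,n\,r^4\lambda^5\big),
\]
plus one draw from a univariate log-concave density per site.
\end{theorem}

The reason is that consecutive priors in the schedule differ in at most $2r$ directions, and in those by a factor of at most two. Each posterior is thus a warm start for the next, with $\log M=O(r\lambda)$, no matter how many sites the node contains. Nothing is assumed about the domain, the spacing of the sites, or the smoothness of the field, except through $\log\chi$.

\section{Cost Analysis}\label{sec:cost}
Theorems 3 and 4 of \citet{Chen2017} and the accompanying algorithms invert and factorize a recursively low-rank matrix of size $n_p$ in $O(n_pr^2)$ operations. They require the matrix, and the blocks $A_{ii}-U_i\Sigma_pU_i^T$ in their notation, to be positive definite. We assume this of $K_{\rm h}$, as they do. Passing from $A_0$ to $A_s$ replaces the top factor $\Sigma_p$ by $(1-s)\Sigma_p$, and adding a noise covariance changes only the leaf blocks. Both operations preserve the structure and add only positive semi-definite terms to the blocks in question.

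Hence a Gaussian draw at a node with $n_p$ sites costs $O(n_pr^2)$. For $n_p\le r$, dense linear algebra gives the same bound. One step of Algorithm~\ref{algo:step} costs $O(n_p(r^2+L))$, which is $O(n_pr^2\lambda)$ in the setting of Theorem~\ref{thm:tree}. The sizes $n_p$ on one level of the tree sum to at most $n$. There are $O(\lambda)$ levels, $O(\lambda)$ stages per node, and $N$ steps per stage. The product is the bound in Theorem~\ref{thm:tree}.

After burn-in, Theorem~\ref{thm:gap} applies with a smaller $L$. For fixed $\alpha\sigma$ and polynomially many steps, an effective sample costs $O(n(r^2+L)L)$ with $L=O(\log(n/\epsilon))$. Given a sample $\bz$, the out-of-sample algorithms of \citet{Chen2017} return the conditional mean and variance at a new site in $O(r^2\log n)$ operations, after $O(nr^2)$ preprocessing. Predictive draws at $n$ new sites, one site at a time, therefore add $O(nr^2\log n)$.

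\section{Connections and Distinctions to Other Samplers}
Several ingredients have precedents. The new elements are the multiscale representation in Theorem~\ref{thm:rep} and its use on random windows.

\paragraph{Gaussian auxiliary variables.} The variables $\bm{c}$ and $\bm{u}$ are those of the proximal sampler \citep{Titsias2018,LeeShenTian2021}. The entropy contraction for such a Gaussian step is due to \citet{ChenChewiSalimWibisono2022}, and we rederive it for completeness. The proximal sampler leaves a non-Gaussian conditional law to be simulated, which is the usual source of a polynomial dependence on $n$. Here the Poisson process makes that law Gaussian. Restricting to a region where the Hessian is stable parallels ball oracles in optimization \citep{Carmon2020}.

\paragraph{Poisson auxiliary variables.} Poisson processes have been used to cancel integrals in Cox process likelihoods \citep{Adams2009,Donner2018} and to subsample factors in Gibbs sampling \citep{ZhangDeSa2019}. In those works the integral or sum is present in the model. We create one by writing $\ell$ as an integral of $\ell''$ against the heat kernel. Unlike a fixed normal mixture \citep{Fruhwirth2006}, the result adapts to the local curvature and has prescribed accuracy.

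\paragraph{Mixing analysis.} The relation between the gap of a two-block Gibbs sampler and maximal correlation is classical \citep{Liu1994}. We bound the correlation by comparing the Fisher information of the auxiliary variables with the Hessian of $U$, pointwise. This is why no global condition number appears. Replacing a posterior by a surrogate outside a region of concentration, as in Theorem~\ref{thm:cold}, is also done by \citet{Altmeyer2022}. Merging subproblems along a tree by tempering is the idea of divide-and-conquer sequential Monte Carlo \citep{Lindsten2017}.

\section{Practical Considerations}
\subsection{Likelihood Families}\label{sec:families}
For the binomial likelihood with logit link and the negative binomial likelihood with log link, $\ell_i''$ is a positive multiple of a translate of $e^x/(1+e^x)^2$. For the Poisson and gamma likelihoods with log link, it is a positive multiple of $e^{\pm x}$. In all these cases $|\ell_i'''|\le\ell_i''$.

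For the probit likelihood, take $\ell=-\log\Phi$, up to reflection and translation. Then $\ell''>0$, and $\ell''\to1$ and $\ell'''\to0$ as $x\to-\infty$. As $x\to\infty$, we have $\ell''\sim x\varphi_1(x)$ and $\ell'''\sim-x^2\varphi_1(x)$. Hence $|\ell'''|\le C(1+x_+)\ell''$ and $|\ell'''|\le Ce^{-x_+^2/4}$, where $x_+=\max(x,0)$. Using the first bound below $2\sqrt{\log(e+n\sigma^2)}$ and the second above it gives~\eqref{eqn:sc} with $\alpha=C\sqrt{\log(e+n\sigma^2)}$.

\subsection{Other Covariance Structures}
Theorems~\ref{thm:gap} and~\ref{thm:cold} accept any method for Gaussian draws, such as a Kalman smoother, a sparse precision matrix, or the multi-resolution model of \citet{Katzfuss2017}. If each draw has total variation error at most $\epsilon'$, the final error grows by at most $\epsilon'$ times the number of draws.

These two theorems also hold for singular $K$, as in a regression with fewer coefficients than observations. Write $\bz=F\bm{\beta}$, where $F$ has full column rank and $\bm{\beta}$ is standard normal. In the proofs, replace $K^{-1}$ by the identity and each diagonal matrix $B$ by $F^TBF$.

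\section{Conclusions}
For the standard likelihoods of spatial statistics, sampling a non-Gaussian posterior reduces to few Gaussian draws. The relaxation time is logarithmic for all covariance matrices with bounded variances and all data. For recursively low-rank covariance functions, the whole computation has near-linear cost.

The results have limits. The burn-in guarantee of Theorem~\ref{thm:tree} is an average over data from the model. For arbitrary data we have only Theorem~\ref{thm:cold}, whose cost may be exponential in the size of the posterior field. The covariance parameters are held fixed, and evaluating the marginal likelihood to constant additive error at near-linear cost remains open. Finally, we have neither tuned the constants nor carried out numerical experiments.

\appendix
\section{Proof of Theorem~\ref{thm:rep}}
With respect to the measure $\sum_{j\ge0}(dm\,dt)^{\otimes j}/j!$ on finite configurations, the density of $\Pi$ is
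\[
f(\Pi\mid z)=e^{-H(z)}\prod_{(m,t)\in\Pi}\tfrac12\rho(m)\varphi_t(m-z).
\]
Multiplying by $e^{-\widetilde\ell}=e^{-q+H}$ proves (i).

For (ii), write $\eta=e^{-L}$ and $\rho_t=\varphi_t*\rho$, so that $H=\frac12\int_{t_-}^{t_+}\rho_t\,dt$ and $a\le\rho_t\le b$. The mean of $\rho$ over a period is $\bar\rho$. Since $\rho\ge0$, all its Fourier coefficients are bounded in modulus by $\bar\rho$. Hence
\begin{equation}\label{eqn:heat}
|\rho_t-\bar\rho|\le2\bar\rho\sum_{j\ge1}e^{-2\pi^2j^2t/\delta^2}\le\bar\rho\,e^{-t/\delta^2}\qquad\text{for }t\ge\delta^2 .
\end{equation}
Let $\psi(z)=\ell(z)-\frac12\bar\rho(z-\bar x)^2-\gamma(z-\bar x)$ on $J$. The choices of $\gamma$ and $\bar\rho$ give $\psi(x_+)=\psi(x_-)$ and $\psi'(x_+)=\psi'(x_-)$. Thus $\psi$ extends to a periodic $C^1$ function with $\psi''=\rho-\bar\rho$ almost everywhere. By the heat equation, $\partial_t(\varphi_t*\psi)=\frac12(\rho_t-\bar\rho)$, and $\varphi_t*\psi$ tends to a constant as $t\to\infty$. Therefore
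\[
\psi=\text{const}-\frac12\int_0^\infty(\rho_t-\bar\rho)\,dt .
\]
Adding $H$ cancels the range $[t_-,t_+]$ up to a constant. On $J$ we obtain
\[
\ell-\widetilde\ell=\text{const}-\frac12\int_0^{t_-}(\rho_t-\bar\rho)\,dt-\frac12\int_{t_+}^\infty(\rho_t-\bar\rho)\,dt-\frac\eta2\bar\rho\,(z-\bar x)^2 .
\]
The last three terms are bounded in absolute value by $\eta b\delta^2/2$, $\eta b\delta^2/2$, and $\eta b\delta^2/8$, where the second bound uses~\eqref{eqn:heat}. So the oscillation is at most $3\eta b\delta^2$. The heat equation also gives $H''=\rho_{t_+}-\rho_{t_-}$, whence
\[
\widetilde\ell''=\rho_{t_-}+\big[(1+\eta)\bar\rho-\rho_{t_+}\big].
\]
By~\eqref{eqn:heat}, the bracket lies in $[0,2\eta\bar\rho]$. This proves $a\le\widetilde\ell''\le2b$.

For (iii), the score is $\sum_{(m,t)\in\Pi}(m-z)/t-H'(z)$. It has mean zero and variance
\[
\iint\frac{(m-z)^2}{t^2}\lambda_z(m,t)\,dm\,dt\le\frac b2\int_{t_-}^{t_+}\frac{dt}{t}=\frac b2(L+\log L)\le bL.
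\]
The divergence between two Poisson processes is $\iint[\lambda_z\log(\lambda_z/\lambda_{z'})-\lambda_z+\lambda_{z'}]$. The integrand is $\rho(m)/2$ times a nonnegative function that does not involve $\rho$. Replacing $\rho$ by $b$ therefore bounds the divergence by
\[
\frac b2\int_{t_-}^{t_+}\frac{(z-z')^2}{2t}\,dt\le\frac{bL}{2}(z-z')^2 . \qquad\qed
\]

\section{Proof of Theorem~\ref{thm:gap}}
We use the inequality of \citet{Brascamp1976}. If $\mu\propto e^{-V}$ with $V\in C^2$ and $\nabla^2V\succ0$, then every bounded, locally Lipschitz $g$ satisfies
\begin{equation}\label{eqn:BL}
\Var_\mu(g)\le\E_\mu\big[\nabla g^T(\nabla^2V)^{-1}\nabla g\big].
\end{equation}

The first lemma compares two densities that nearly agree on a box. Only one of them needs to be known to concentrate there.

\begin{lemma}\label{lem:box}
Let $\mu\propto e^{-V}$ with $\nabla^2V\succeq A\succ0$. Let $\Psi(\bz)=\max_j|\bm{a}_j^T\bz-d_j|$ be a finite maximum in which $\bm{a}_j^TA^{-1}\bm{a}_j\le\Delta^2$ for all $j$, where $\Delta>0$. Let $\mu'$ be a positive probability density such that $\log(\mu'/\mu)$ has oscillation at most $\omega$ on $\{\Psi\le R+\Delta\}$. Then
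\[
\TV(\mu,\mu')\le7\mu'(\Psi>R)+\omega .
\]
\end{lemma}

\begin{proof}
Put $\theta=\mu'(\Psi>R)$. We may assume $\theta\le1/2$ and $\omega\le1$. Consider the sets
\[
S_0=\{\Psi\le R\},\qquad S_1=\{R<\Psi\le R+\Delta\},\qquad S_2=\{\Psi>R+\Delta\},
\]
and the function $g=\min\{1,(R+\Delta-\Psi)_+/\Delta\}$. It equals $1$ on $S_0$ and $0$ on $S_2$. Moreover, $\nabla g^TA^{-1}\nabla g\le\bm{1}_{S_1}$ almost everywhere. By~\eqref{eqn:BL},
\[
\mu(S_0)\mu(S_2)\le\Var_\mu(g)\le\mu(S_1).
\]
Hence $\mu(S_2)\le\mu(S_1)/\mu(S_0)\le e^\omega\mu'(S_1)/\mu'(S_0)\le2e\theta$, while $\mu'(S_2)\le\theta$. Conditioned on $S_0\cup S_1$, the two densities have a ratio in $[e^{-\omega},e^\omega]$, so their distance is at most $\omega$. Adding the three contributions proves the lemma.
\end{proof}

We return to Theorem~\ref{thm:gap} and assume $\alpha=1$, as we may. Put $w_i(x)=\ell_i''(x)+1/(n\sigma^2)$. Condition~\eqref{eqn:sc} says $|w_i'|\le w_i$, so that
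\begin{equation}\label{eqn:stable}
w_i(x')\le e^{|x-x'|}w_i(x).
\end{equation}
In particular, $b_i=e\,w_i(c_i)$ bounds $\ell_i''$ on $J_i$. Below, $(\bz,v)$ has the joint law in which $\bz\sim\pi$ and $v$ is generated by Algorithm~\ref{algo:step}. We write $\pi_v$ for the conditional law of $\bz$ given $v$.

\paragraph{Fisher information.} The score of $v$ with respect to $\bz$ is the sum of the scores of $\bm{c}$, of $\bm{u}$ given $\bm{c}$, and of the $\Pi_i$ given $(\bm{c},\bm{u})$. Each has mean zero conditionally on the earlier variables, so their covariances add. The last two have conditionally independent coordinates. By Theorem~\ref{thm:rep}(iii), the information matrix satisfies
\[
\mathcal{I}(\bz)\preceq\Lambda\sigma^2K^{-1}+(\Lambda+L)\diag\big(\E[b_i\mid\bz]\big).
\]
The variable $c_i-z_i$ is centered normal with variance at most $1/\Lambda\le1/8$. So~\eqref{eqn:stable} gives
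\[
\E[b_i\mid\bz]\le e\,w_i(z_i)\,\E e^{|c_i-z_i|}\le2e^{17/16}w_i(z_i)\le6w_i(z_i).
\]
The largest eigenvalue of $K$ is at most its trace, so $I/(n\sigma^2)\preceq K^{-1}$. Therefore
\begin{equation}\label{eqn:info}
\mathcal{I}(\bz)\preceq(8\sigma^2+54)L\,K^{-1}+54L\diag(\ell_i''(z_i))\preceq\Gamma\,\nabla^2U(\bz),
\qquad\Gamma=54(1+\sigma^2)L .
\end{equation}

\paragraph{Spectral gap.} Let $g$ be a bounded function of $v$, and let $(Qg)(\bz)=\E[g\mid\bz]$. The density of $v$ is smooth in $\bz$, and $\mathcal{I}$ is locally bounded. Fubini's theorem along segments then shows that $Qg$ is locally Lipschitz, and that $\nabla Qg$ is almost everywhere the conditional covariance of $g$ with the score. By Cauchy--Schwarz and~\eqref{eqn:info}, for every vector $\bm{h}$,
\[
(\bm{h}^T\nabla Qg)^2\le\Gamma\,\Var(g\mid\bz)\,\bm{h}^T\nabla^2U\,\bm{h}.
\]
Take $\bm{h}=(\nabla^2U)^{-1}\nabla Qg$ and apply~\eqref{eqn:BL} to obtain
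\[
\Var_\pi(Qg)\le\Gamma\,\E\Var(g\mid\bz)=\Gamma\big(\Var(g)-\Var_\pi(Qg)\big).
\]
Bounded functions are dense in $L^2$, so $\|Q\|^2\le\Gamma/(1+\Gamma)$ on functions of mean zero. The adjoint $Q^*$ is conditional expectation given $v$, and $P=QQ^*$. Thus $P$ is reversible and positive semi-definite, and its gap is at least $1/(1+\Gamma)\ge1/T$.

\paragraph{Error of the Gaussian step.} By Bayes' rule and Theorem~\ref{thm:rep}(i),
\[
\pi_v(\bz)\propto\mathcal{G}_v(\bz)\exp\Big(-\sum_i(\ell_i-\widetilde\ell_i)(z_i)\Big).
\]
Define $\Psi_v(\bz)=\max_i\max\{|z_i-c_i|,\sqrt{b_i}\,|z_i-u_i|\}$, so that $\{\Psi_v\le1\}=\prod_iJ_i$. Suppose first that all $J_i$ have interior. Since $b_i|J_i|^2\le4$, Theorem~\ref{thm:rep}(ii) bounds the oscillation of $\log(\pi_v/\mathcal{G}_v)$ on this box by $12ne^{-L}$.

The precision matrix of $\mathcal{G}_v$ dominates both $\Lambda\sigma^2K^{-1}$ and $\Lambda\diag(b_i)$. Under $\mathcal{G}_v$, each $z_i$ and each $\sqrt{b_i}\,z_i$ therefore has variance at most $1/\Lambda\le1/4$. Lemma~\ref{lem:box}, with $\mu=\mathcal{G}_v$, $\mu'=\pi_v$, and $R=\Delta=1/2$, gives
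\[
\TV(\pi_v,\mathcal{G}_v)\le7\pi_v(\Psi_v>1/2)+12ne^{-L}.
\]
If some $J_i$ has no interior, then $\pi_v(\Psi_v>1/2)=1$ and the inequality is trivial.

The expectation of $\pi_v(\Psi_v>1/2)$ is the joint probability that $\Psi_v(\bz)>1/2$. By the way $\bm{c}$ and $\bm{u}$ are generated from $\bz$, this is at most $4ne^{-\Lambda/8}=4ne^{-L}$. Hence $\E\TV(\pi_v,\mathcal{G}_v)\le40ne^{-L}$. The kernels $P$ and $\widetilde P$ generate $v$ in the same way, so the asserted bound on their distance follows.

\paragraph{Warm start.} If $\nu\le M\pi$, then $\nu P^j\le M\pi$ for all $j$. Coupling the two chains step by step gives $\TV(\nu P^N,\nu\widetilde P^N)\le40NMne^{-L}$. Since $N=O((1+\sigma^2)L^2)$, this is at most $\epsilon/2$ when the constant in $L$ is large enough. The spectral gap gives $\TV(\nu P^N,\pi)\le\frac12\sqrt M\,e^{-N/T}\le\epsilon/2$. \qed

\section{Proof of Theorem~\ref{thm:cold}}
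We use two standard consequences of $\nabla^2V\succeq A\succ0$ for $\mu\propto e^{-V}$ \citep{Bakry2014,Otto2000}. Write $\|\bm{h}\|_A^2=\bm{h}^TA\bm{h}$. The logarithmic Sobolev inequality states that $\KL(\nu\|\mu)\le\frac12\E_\nu\|\nabla\log(\nu/\mu)\|_{A^{-1}}^2$. Talagrand's inequality states that some coupling of $\nu$ and $\mu$ has $\E\|\bz-\bz'\|_A^2\le2\KL(\nu\|\mu)$. Put $B=\diag(b_i)$.

\begin{lemma}\label{lem:entropy}
Let $\mu\propto e^{-V}$ with $\nabla^2V\succeq\beta B$, and let $\KL(\nu\|\mu)<\infty$. Let $v$ be an observation whose density satisfies $\KL(f(\cdot\mid\bz)\|f(\cdot\mid\bz'))\le\frac\theta2\|\bz-\bz'\|_B^2$. Denote by $\nu_v$ and $\mu_v$ the laws of $\bz$ given $v$ under the priors $\nu$ and $\mu$. Then, with $v$ generated under $\nu$,
\[
\E\KL(\nu_v\|\mu_v)\ge(1-\theta/\beta)\KL(\nu\|\mu).
\]
\end{lemma}

\begin{proof}
Let $\nu f$ and $\mu f$ be the two marginal laws of $v$. The chain rule gives
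\begin{equation}\label{eqn:chain}
\KL(\nu\|\mu)=\KL(\nu f\|\mu f)+\E\KL(\nu_v\|\mu_v).
\end{equation}
Joint convexity of the divergence, applied with Talagrand's coupling, gives
\[
\KL(\nu f\|\mu f)\le\tfrac\theta2\,\E\|\bz-\bz'\|_B^2\le(\theta/\beta)\KL(\nu\|\mu).\qedhere
\]
\end{proof}

We now prove Theorem~\ref{thm:cold}. By Theorem~\ref{thm:rep}(ii), the Hessian of $-\log\widetilde\pi$ dominates $K^{-1}+\diag(a_i)$ everywhere. In particular, it dominates both $K^{-1}$ and $B/\kappa$.

\paragraph{The surrogate is accurate.} On the cube $\|\bz\|_\infty\le R+\sigma$, the oscillation of $\log(\pi/\widetilde\pi)$ is at most $12e^{-L}(R+\sigma)^2nG\le\epsilon/2$. Apply Lemma~\ref{lem:box} with $\mu=\widetilde\pi$, $\mu'=\pi$, $A=K^{-1}$, $\Psi=\|\cdot\|_\infty$, and $\Delta=\sigma$. It yields
\[
\TV(\widetilde\pi,\pi)\le7\pi(\|\bz\|_\infty>R)+\epsilon/2 .
\]

\paragraph{Entropy contracts.} The vector $\bm{u}\sim\mathcal{N}(\bz,(\Lambda B)^{-1})$ has the law of the average of $k$ independent observations $\mathcal{N}(\bz,(\theta B)^{-1})$, where $\theta=\Lambda/k$. The average is a sufficient statistic for them. After $j$ of these observations, the conditional law under $\widetilde\pi$ satisfies the hypothesis of Lemma~\ref{lem:entropy} with $\beta_j=1/\kappa+j\theta$. Take $k$ so large that $\theta<1/\kappa$, and apply the lemma $k$ times:
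\[
\E\KL(\nu_{\bm{u}}\|\widetilde\pi_{\bm{u}})
\ge\KL(\nu\|\widetilde\pi)\prod_{j=0}^{k-1}\Big(1-\frac{\theta}{\beta_j}\Big)
=\frac{1/\kappa-\theta}{1/\kappa+\Lambda-\theta}\KL(\nu\|\widetilde\pi).
\]
As $k\to\infty$, the factor tends to $1/(1+\Lambda\kappa)$.

Given $\bm{u}$, the Hessian dominates $\Lambda B$. By Theorem~\ref{thm:rep}(iii), the lemma applies to $(\Pi_1,\ldots,\Pi_n)$ with $\theta/\beta=L/\Lambda=1/8$. For $v=(\bm{u},\Pi_1,\ldots,\Pi_n)$ we conclude that
\[
\E\KL(\nu_v\|\widetilde\pi_v)\ge\frac{7}{8(1+\Lambda\kappa)}\KL(\nu\|\widetilde\pi)\ge\frac{\KL(\nu\|\widetilde\pi)}{11L\kappa}.
\]
The next state is drawn from $\widetilde\pi_v$. By the data processing inequality and~\eqref{eqn:chain}, each step therefore multiplies the divergence from $\widetilde\pi$ by at most $1-1/(11L\kappa)$.

\paragraph{The initial divergence is polynomial.} Since $H$ is periodic, $\widetilde\ell_i$ and $\ell_i$ have the same increment over $J_i$. Hence $\widetilde\ell_i'$ takes the value $\gamma_i$ somewhere in $J_i$, and $|\gamma_i|\le|\ell_i'(0)|+b_i(R+\sigma)$. Together with $0\le\widetilde\ell_i''\le2b_i$, this gives
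\[
|\widetilde\ell_i'(x)|\le G\big(1+3(R+\sigma)+2|x|\big).
\]
For the initial law $\nu=\mathcal{N}(\bm{0},K)$, the logarithmic Sobolev inequality with $A=K^{-1}$ now gives
\[
\KL(\nu\|\widetilde\pi)\le\frac{n\sigma^2}{2}\sum_i\E_\nu\big[\widetilde\ell_i'(z_i)^2\big]\le e^L .
\]
After $O(\kappa L^2)$ steps the divergence is at most $\epsilon^2/2$. Pinsker's inequality then bounds the distance to $\widetilde\pi$ by $\epsilon/2$. The work per step follows from the cost of thinning, with $\delta=2(R+\sigma)$. \qed

\section{Proof of Theorem~\ref{thm:tree}}
Write $\phi_A$ for the $\mathcal{N}(\bm{0},A)$ density.

\begin{lemma}\label{lem:ratio}
Let $A$ and $A'$ be positive definite, with $\rank(A-A')\le2r$, $A\preceq2A'$, and $A'\preceq\beta A$, where $\beta\ge1$. If $\bz\sim\phi_A$ and $x>0$, then with probability at least $1-e^{-x}$,
\[
\log\frac{\phi_A(\bz)}{\phi_{A'}(\bz)}\le r\log(4\beta)+2x .
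\]
\end{lemma}

\begin{proof}
The eigenvalues $\mu_j$ of $(A')^{-1}A$ lie in $[1/\beta,2]$, and at most $2r$ of them differ from $1$. The logarithm of the ratio is distributed as $\frac12\sum_j[(\mu_j-1)\xi_j^2-\log\mu_j]$, with independent standard normal $\xi_j$. This is at most $X/2+r\log\beta$, where $X$ is chi-squared with $2r$ degrees of freedom. Apply Markov's inequality with $\E e^{X/4}=2^r$.
\end{proof}

Fix a node $p$ that is not a single site. In the next two paragraphs, $\bz$ and $\by$ are restricted to $I_p$.

\paragraph{The priors are close.} We have $A_s=(1-s)A_0+sA_1$. Both $A_0$ and $A_1$ are built from principal submatrices of $K$, so the spectrum of $A_s$ lies between the extreme eigenvalues of $K$. The diagonal of $A_s$ does not depend on $s$, and any two of the $A_s$ differ in rank by at most $2r$.

The matrix $2A_1-A_0$ is $A_0$ with the signs of the coupling blocks reversed, so it is positive definite. It follows that
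\begin{equation}\label{eqn:order1}
A_0\preceq2A_s\quad\text{and}\quad A_s\preceq\chi A_0\qquad\text{for }0\le s\le1.
\end{equation}
For $k<k_*$ we have $A_{s_{k+1}}=(A_{s_k}+A_0)/2$. For $k=k_*$ we have $A_{s_k}\preceq A_0+\chi^{-1}A_1\preceq2A_0$. With~\eqref{eqn:order1}, both cases give
\begin{equation}\label{eqn:order2}
A_{s_k}\preceq2A_{s_{k+1}}\quad\text{and}\quad A_{s_{k+1}}\preceq2A_{s_k}.
\end{equation}

\paragraph{The posteriors are warm starts.} Let $\phi_k$, $m_k(\by)$, and $\pi_k(\bz\mid\by)$ be the prior density, the marginal density of the data, and the posterior density under the covariance $A_{s_k}$. Let $\E_k$ denote expectation over $\by\sim m_k$. The actual data follow the model with covariance $A_0$, and $\E$ denotes expectation under that model. Put
\[
x=\log\frac{6n(k_*+1)}{\epsilon},\qquad x'=r\log(4\chi)+3x,\qquad M=\exp(r\log8+3x').
\]
Then $\log M=O(r\lambda)$. Consider the ratio
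\[
\frac{\pi_k(\bz\mid\by)}{\pi_{k+1}(\bz\mid\by)}=\frac{\phi_k(\bz)}{\phi_{k+1}(\bz)}\cdot\frac{m_{k+1}(\by)}{m_k(\by)},
\]
and let $g_k(\by)$ be the probability, under $\pi_k(\cdot\mid\by)$, that it exceeds $M$.

Suppose first that $(\bz,\by)$ follows model $k$. By Lemma~\ref{lem:ratio} and~\eqref{eqn:order2}, the first factor exceeds $\exp(r\log8+2x')$ with probability at most $e^{-x'}$. By Markov's inequality, the second exceeds $e^{x'}$ with probability at most $e^{-x'}$. Hence $\E_kg_k\le2e^{-x'}$.

We transfer this bound to the actual data. By Lemma~\ref{lem:ratio} and~\eqref{eqn:order1}, $\phi_{A_0}\le e^{x'-x}\phi_k$ outside a set of $\phi_{A_0}$-probability at most $e^{-x}$. The law of $\by$ given $\bz$ is the same in both models, and $0\le g_k\le1$. Therefore
\begin{equation}\label{eqn:transfer}
\E g_k\le e^{x'-x}\,\E_kg_k+e^{-x}\le3e^{-x}.
\end{equation}

Now fix $\by$. Remove from $\pi_k$ its mass on the set where the ratio exceeds $M$, and add $g_k(\by)\pi_{k+1}$. The result is a probability measure that is bounded by $(M+1)\pi_{k+1}$ and lies within distance $g_k(\by)$ of $\pi_k$.

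Condition~\eqref{eqn:sc} remains true when $n$ is replaced by $|I_p|$. We may thus apply Theorem~\ref{thm:gap} at the node $p$, with $M+1$ in place of $M$ and with accuracy $\epsilon'=\epsilon/(2n(k_*+1))$. It requires $L=O(r\lambda)$ and $N=O((1+\alpha^2\sigma^2)r^2\lambda^2)$, and the values for $n$ sites serve all nodes. Markov kernels do not increase total variation distance. So if stage $k$ starts within distance $d$ of $\pi_k$, it ends within distance $d+g_k(\by)+\epsilon'$ of $\pi_{k+1}$.

\paragraph{The errors add.} At a single site the draw is exact. At any other node, $\pi_0$ is the product of the final posteriors of the two children, because $A_{s_0}=A_1$ is block diagonal. The two recursive calls are independent given the data, so the initial error is at most the sum of their errors. The final posterior at the root is $\pi$.

There are fewer than $n(k_*+1)$ pairs of a node and a stage. By~\eqref{eqn:transfer}, the expected total error is at most
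\[
n(k_*+1)\,(3e^{-x}+\epsilon')=\epsilon .
\]
The arithmetic cost was computed in Section~\ref{sec:cost}. \qed

\end{document}
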